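\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The nuclear dimension of $C^*$-algebras associated to linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dimnuc}{\mathrm{dim}_{\mathrm{nuc}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\begin{abstract}
We show that the $C^*$-algebra of a finitely generated linear group has finite nuclear dimension if and only if the group is virtually solvable of finite Hirsch length, or equivalently, amenable of finite asymptotic dimension. This proves a conjecture of Eckhardt and Wu for linear groups over any field, and the same argument proves it for metabelian groups. The obstruction to finite nuclear dimension comes from infinite dimensional representations, which we construct using places of number fields.
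\end{abstract}
\maketitle

The nuclear dimension of Winter and Zacharias (\cite{WZ}) extends covering dimension to $C^*$-algebras. For a countable abelian group $G$, the nuclear dimension of $C^*(G)$ is the rank of $G$, and it is a basic problem to decide for which amenable groups it is finite (\cite[Problem LXXXIV]{STW}). Finiteness was proved for finitely generated nilpotent and virtually nilpotent groups in \cite{EM,EGM}. Hirshberg and Wu (\cite{HW1}) proved it for all crossed products of finite dimensional spaces by homeomorphisms. This covers the lamplighter group and the groups $\Z^n\rtimes\Z$, and led them to ask about polycyclic groups and about elementary amenable groups of finite Hirsch length. Using \cite{HW2}, Eckhardt and Wu (\cite{EW}) settled the virtually polycyclic case. They conjectured that for a finitely generated elementary amenable group, finite nuclear dimension is \emph{equivalent} to finite Hirsch length, and verified this for a class of wreath products.

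In this paper, we prove both directions of that conjecture for linear groups. We show in Corollary \ref{cor:linear} that if $G$ is a finitely generated subgroup of $\GL_n(k)$, for any field $k$, then
\begin{align*}
 \dimnuc(C^*(G))<\infty
 &\iff G \text{ is virtually solvable of finite Hirsch length}\\
 &\iff G \text{ is amenable of finite asymptotic dimension.}
\end{align*}
This follows from Theorem \ref{thm:main}, which proves the conjecture for all finitely generated nilpotent-by-abelian-by-finite groups, linear or not. Here are some examples.
\begin{enumerate}
\item Baumslag's group $\Z[x^{\pm1},(1+x)^{-1}]\rtimes\Z^2$, where the generators of $\Z^2$ multiply by $x$ and $1+x$, is finitely presented, metabelian and of infinite Hirsch length (\cite{Baumslag}). Its $C^*$-algebra therefore has infinite nuclear dimension. The usual argument for $\Z\wr\Z$ uses virtually abelian quotients of unbounded rank, and by \cite{BK} Baumslag's group has no such family of quotients.
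\item Every finitely generated amenable linear group over a number field, or over a field of positive characteristic, has finite Hirsch length. Its $C^*$-algebra therefore has finite nuclear dimension.
\item The method behind the lower bound is also quantitative. If $T\in\GL_n(\Z)$ is hyperbolic, then $\dimnuc(C^*(\Z^n\rtimes_T\Z))\geq n-2$ (Theorem \ref{thm:toral}). So the upper bound in \cite{HW1} has to grow with the dimension of the space, even for mixing homeomorphisms.
\end{enumerate}

We do not decide the conjecture, or the question of \cite{HW1}, for arbitrary elementary amenable groups. Our lower bound needs many finite dimensional rational modules, and it stops short of the following case.\\

\paragraph{\textbf{Question:}} Let $G$ be a finitely generated abelian-by-nilpotent group of infinite Hirsch length. Must $C^*(G)$ have infinite nuclear dimension?\\

We now outline the proof, beginning with the lower bound. Suppose for simplicity that $G=A\rtimes\Z^d$, with $A$ of infinite rank. We look for a submodule $B$ of a quotient of $A$, of large corank, and a character $y$ of $B$ which is isolated in its orbit. The extensions of $y$ then form a space of large dimension whose translates stay apart, and this space is visible in a subquotient of $C^*(G)$. When $d\geq2$, such a character cannot in general be found in one irreducible module, because of higher rank rigidity. We use several modules, each a vector space over a number field. In each we choose one place, and a character which is continuous at that place. The places are arranged so that every large element of $\Z^d$ moves at least one of these characters close to the trivial character. The idea of letting different factors account for different directions appears in Maucourant's non-homogeneous orbit closures (\cite{Maucourant}). Here the places are found with the product formula and the colorful Carath\'eodory theorem.

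For the upper bound we follow the plan of \cite{EW}, which is to fiber the algebra of a nilpotent normal subgroup and apply the theorem of \cite{HW2}. In our setting this subgroup need not be finitely generated and may have a great deal of torsion, so the induction on Hirsch length used in \cite{EW} is not available. We induct along the upper central series instead, using a transitivity argument in the spirit of \cite{MR}. The last fibers are simple, and two recent theorems on $\JS$-stability (\cite{OA1,OA2}) apply to them. The lower bounds do not depend on those theorems.

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:isolated} we obtain lower bounds from isolated characters, and in Section \ref{sec:infinite} we construct such characters. Section \ref{sec:finite} contains the upper bound, and Section \ref{sec:main} the main theorem. The appendix treats toral automorphisms.

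\section{Preliminaries}\label{sec:prelim}

All groups are countable and discrete, and ideals of $C^*$-algebras are closed and two-sided. For a virtually solvable group $G$, the Hirsch length $h(G)$ is the sum of the torsion-free ranks of the abelian factors in a subnormal series with abelian or finite factors. It is additive in extensions. We write $\widehat A$ for the dual of an abelian group $A$, so that $\dim(\widehat A)=h(A)$.

We use the following facts from \cite{WZ} without further comment. Nuclear dimension does not increase on passing to quotients or hereditary subalgebras, and an upper bound for it passes to inductive limits. It is unchanged by tensoring with a nonzero finite dimensional algebra. It equals $\dim(X)$ for $C(X)$ when $X$ is compact and metrizable. If it is finite, the algebra is nuclear.

Crossed products are allowed to be twisted, and we suppress the cocycle from the notation. If $N$ is a normal subgroup of an amenable group $H$ and $I$ is an $H$-invariant ideal of $C^*(N)$, we write $C^*(H;I)$ for the quotient of $C^*(H)$ by the ideal generated by $I$. By \cite{PR},
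\[
 C^*(H;I)\cong (C^*(N)/I)\rtimes (H/N).
\]

\begin{Lemma}\label{lem:corner}
Suppose that an amenable group $Q$ has a twisted action on $C(\Omega)$, with $\Omega$ compact and metrizable. Let $S\leq Q$, and let $K\subset\Omega$ be a compact $S$-invariant set. If some open neighborhood of $K$ is disjoint from $qK$ for all $q\in Q\smallsetminus S$, then
\[
 \dimnuc(C(K)\rtimes S)\leq\dimnuc(C(\Omega)\rtimes Q).
\]
\end{Lemma}
\begin{proof}
Let $\Omega'$ be the closure of $QK$. The set $K$ is clopen in $\Omega'$, and its indicator function $p$ satisfies $pu_qp=0$ for $q\notin S$. Hence $C(K)\rtimes S$ is the corner defined by $p$ in the quotient $C(\Omega')\rtimes Q$.
\end{proof}

The next theorem is due to Hirshberg and Wu (\cite{HW2}). The twisted version stated here is in \cite[Section 5]{EW}.

\begin{Thm}\label{thm:HW}
Let $Q$ be a finitely generated virtually nilpotent group acting on a locally compact Hausdorff space $X$ of finite covering dimension. Let $E$ be a $C_0(X)$-algebra with a twisted action of $Q$ compatible with the action on $X$. If
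\[
 \sup\{\dimnuc(E_x\rtimes Q') \mid x\in X,\ Q'\leq Q_x\}<\infty,
\]
then $\dimnuc(E\rtimes Q)<\infty$.
\end{Thm}

\begin{Rmk}\label{rmk:uniform}
For fixed $Q$, the bound in the conclusion depends only on $\dim(X)$ and on the supremum. Otherwise a direct sum of examples, over the disjoint union of their base spaces, would contradict the theorem. If $Q$ is virtually abelian, the same bound can be used for all of its subgroups. Indeed, each subgroup contains a free abelian normal subgroup of bounded rank and bounded index, so by the Jordan--Zassenhaus theorem there are only finitely many isomorphism classes of them.
\end{Rmk}

\begin{Thm}[{\cite[Theorem A]{EW}}]\label{thm:EW}
If $G$ is virtually polycyclic, then $\dimnuc(C^*(G))$ is finite, with a bound that depends only on $h(G)$.
\end{Thm}

We write $\JS$ for the Jiang--Su algebra.

\begin{Thm}\label{thm:Z}
\
\begin{enumerate}
\item\label{thm:Z-1} \textup{(\cite{OA1})} If $E$ is a separable nuclear $C^*$-algebra, then $\dimnuc(E\otimes\JS)\leq1$.
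\item\label{thm:Z-2} \textup{(\cite{OA2})} Let $D$ be a simple, separable, unital, infinite dimensional, nuclear, stably finite, $\JS$-stable $C^*$-algebra. Every action of a countable amenable group on $D$ is cocycle conjugate to its tensor product with the trivial action on $\JS$.
\end{enumerate}
\end{Thm}

\section{Characters which are isolated in their orbits}\label{sec:isolated}

In this section, $B$ is an abelian normal subgroup of an amenable group $G$, and $G$ acts on $\widehat B$ by conjugation. We write $G_y$ for the stabilizer of $y\in\widehat B$.

\begin{Prop}\label{prop:isolated}
Suppose that $y\in\widehat B$ is an isolated point of its orbit $Gy$, and that $G_y$ has an abelian subgroup $A$ of finite index which contains $B$. Then
\[
 \dimnuc(C^*(G))\geq h(A/B).
\]
\end{Prop}
\begin{proof}
Replacing $A$ by its normal core, we may assume that it is normal in $G_y$. Set $F=G_y/A$ and $Y=\{x\in\widehat A\mid x|_B=y\}$. We apply Lemma \ref{lem:corner} to $C^*(G)=C(\widehat B)\rtimes(G/B)$ and $K=\{y\}$. The algebra $C(K)\rtimes(G_y/B)$ is the quotient of $C^*(G_y)$ by the relations $u_b=y(b)$ for $b\in B$, which is $C(Y)\rtimes F$. Thus
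\[
 \dimnuc(C^*(G))\geq\dimnuc(C(Y)\rtimes F).
\]

Let $r\leq h(A/B)$ be a natural number. Choose homomorphisms $\varphi_1,\ldots,\varphi_r\colon A/B\to\R$ which are linearly independent, and choose $x\in Y$. The map $t\mapsto x\cdot\exp(i\sum_j t_j\varphi_j)$ embeds a small $r$-dimensional cube $\Delta$ in $Y$. Pick $x_0\in\Delta$ whose stabilizer $S\leq F$ has the least possible order. Let $K\subset\Delta$ be an $r$-dimensional subcube containing $x_0$, so small that $fK\cap K=\emptyset$ for all $f\in F\smallsetminus S$. The stabilizer of any point of $K$ is contained in $S$, and hence is equal to $S$. By Lemma \ref{lem:corner}, it is enough to show that $\dimnuc(C(K)\rtimes S)=r$.

The action of $S$ on $K$ is trivial, and the twist is a continuous family $(\omega_x)_{x\in K}$ of $\T$-valued $2$-cocycles on $S$. Since $K$ is contractible, we can write $\omega_x=\omega_{x_0}\exp(i\theta_x)$ with $\theta_x\colon S\times S\to\R$ continuous in $x$ and $\theta_{x_0}=0$. By connectedness each $\theta_x$ is an additive cocycle. Averaging the cocycle identity gives
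\[
 \theta_x(s,t)=\eta_x(s)+\eta_x(t)-\eta_x(st),\qquad\text{where}\quad \eta_x(s)=\frac1{|S|}\sum_{t\in S}\theta_x(s,t).
\]
Therefore $C(K)\rtimes S\cong C(K)\otimes C^*(S,\omega_{x_0})$, which has nuclear dimension $r$.
\end{proof}

The first hypothesis of the proposition can be checked on a subgroup of finite index.

\begin{Lemma}\label{lem:finite-index}
Let $\Lambda$ be a normal subgroup of finite index in $G$. If $y\in\widehat B$ is isolated in $\Lambda y$, then it is isolated in $Gy$.
\end{Lemma}
\begin{proof}
Set $O=\Lambda y$. The point $y$ is also isolated in $\overline O$. The orbit $Gy$ is a finite union of $\Lambda$-orbits $gO$, so it suffices to show that $y\in g\overline O$ implies $gO=O$. If $y\in g\overline O$, then $\overline O\subset g\overline O$. Choosing $k\geq1$ with $g^k\in\Lambda$, we get
\[
 \overline O\subset g\overline O\subset\cdots\subset g^k\overline O=\overline O.
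\]
Thus $gO$ is dense in $\overline O$, and so it contains the isolated point $y$.
\end{proof}

\section{Virtually metabelian groups of infinite Hirsch length}\label{sec:infinite}

Let $\Gamma$ be a free abelian group of finite rank, written multiplicatively, and set $\Gamma_\R=\Gamma\otimes\R$. If $\m$ is a maximal ideal of the group ring $\Q\Gamma$, then $k_\m=\Q\Gamma/\m$ is a number field. Each place $v$ of $k_\m$ defines a linear functional $\ell_{\m,v}$ on $\Gamma_\R$ by
\[
 \ell_{\m,v}(\gamma)=\log|\gamma+\m|_v\qquad(\gamma\in\Gamma).
\]
For fixed $\m$, all but finitely many of these functionals are zero. We normalize the absolute values so that the product formula reads $\sum_v\ell_{\m,v}=0$. See \cite[Chapter 1]{BG} for this, and for the theorems of Kronecker and Northcott used below.

For a set $\mathcal S$ of maximal ideals, let $E(\mathcal S)\subset\Gamma_\R$ be the common kernel of all $\ell_{\m,v}$ with $\m\in\mathcal S$. Call an infinite set $\mathcal S$ \emph{stable} if $E(\mathcal S')=E(\mathcal S)$ for every cofinite subset $\mathcal S'\subset \mathcal S$. Since $\Gamma_\R$ is finite dimensional, every infinite set has a stable cofinite subset. A cofinite subset of a stable set is stable.

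The point of the next lemma is that it uses only one place from each field.

\begin{Lemma}\label{lem:places}
Let $\mathcal S$ be stable, and set $\Gamma_0=\Gamma\cap E(\mathcal S)$.
\begin{enumerate}
\item\label{lem:places-1} For every $\m\in\mathcal S$, the image of $\Gamma_0$ in $k_\m^\times$ is finite.
\item\label{lem:places-2} There are distinct ideals $\m_1,\ldots,\m_s\in\mathcal S$, and places $v_j$ of $k_{\m_j}$, such that for every $t>0$ the set
\[
 \{\gamma\in\Gamma\mid \ell_{\m_j,v_j}(\gamma)\geq-t\text{ for } j=1,\ldots,s\}
\]
is contained in finitely many cosets of $\Gamma_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
An element of $\Gamma_0$ has absolute value $1$ at every place of $k_\m$, so it is a root of unity there by Kronecker's theorem. This proves (\ref{lem:places-1}).

For (\ref{lem:places-2}), set $E_0=E(\mathcal S)$. We first choose the pairs $(\m_j,v_j)$ so that the cone
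\[
 C=\{\xi\in\Gamma_\R\mid \ell_{\m_j,v_j}(\xi)\geq0\text{ for all }j\}
\]
is equal to $E_0$. Start with no pairs, so that $C=\Gamma_\R$. Suppose that finitely many pairs have been chosen, and that the span $E$ of the resulting cone is strictly larger than $E_0$. By stability, infinitely many $\m\in\mathcal S$ have a functional $\ell_{\m,v}$ which does not vanish on $E$. Take $\dim(E)+1$ of these ideals which have not been used yet. For each of them, the nonzero restrictions $\ell_{\m,v}|_E$ form a finite nonempty family in $E^*$ with sum zero, so their convex hull contains $0$.

The colorful Carath\'eodory theorem (\cite{Barany}) states that if each of $e+1$ subsets of $\R^e$ has $0$ in its convex hull, then one can select a point from each so that $0$ is in the convex hull of the selected points. We use it to select one place for each new ideal, and add these pairs to our list. On the new cone, the selected functionals are nonnegative and have a convex combination equal to zero. So one of them vanishes on the new cone. That functional is nonzero on $E$, and hence the span of the cone has become smaller. The cone always contains $E_0$, so after finitely many steps we have $C=E_0$.

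It follows that $\max_j(-\ell_{\m_j,v_j})$ is strictly positive on the unit sphere of $\Gamma_\R/E_0$. Thus the set in (\ref{lem:places-2}) has bounded image in $\Gamma_\R/E_0$. Choose a finite subset $\mathcal F\subset\mathcal S$ with $E(\mathcal F)=E_0$. For $\m\in\mathcal F$, the elements of our set have bounded height in $k_\m$, so they take only finitely many values there, by Northcott's theorem. Two elements with the same value in $k_\m$ for all $\m\in\mathcal F$ lie in the same coset of $\Gamma_0$.
\end{proof}

\begin{Prop}\label{prop:infinite}
Let $G$ be a finitely generated group with an abelian normal subgroup $M$ such that $G/M$ is virtually abelian. If $h(M)=\infty$, then $\dimnuc(C^*(G))=\infty$.
\end{Prop}
\begin{proof}
Let $\Gamma$ be a free abelian normal subgroup of finite index in $G/M$. Its preimage in $G$ is finitely generated and $\Gamma$ is finitely presented, so $M$ is a finitely generated $\Z\Gamma$-module. Thus $V=M\otimes\Q$ is a finitely generated $\Q\Gamma$-module, of infinite dimension over $\Q$.

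The maximal ideals $\m$ with $V/\m V\neq0$ are those containing the annihilator of $V$. There are infinitely many of them. Otherwise $\Q\Gamma/\mathrm{Ann}(V)$ would be a finitely generated $\Q$-algebra with finitely many maximal ideals, hence finite dimensional, and then so would $V$. The group $G$ permutes these ideals through a finite quotient. Removing finitely many of them, we obtain a stable $G$-invariant set $\mathcal S$ which does not contain the augmentation ideal. Let $\Gamma_0$ and $(\m_j,v_j)_{j=1}^s$ be given by Lemma \ref{lem:places}, and let $\mathcal S_0\subset\mathcal S$ be the union of the $G$-orbits of $\m_1,\ldots,\m_s$.

Fix $n\geq1$. Choose a finite $G$-invariant set $\mathcal S_1$ with $\mathcal S_0\subset\mathcal S_1\subset\mathcal S$ and $|\mathcal S_1\smallsetminus\mathcal S_0|\geq n$, and set
\[
 W=\bigoplus_{\m\in\mathcal S_1}V/\m V.
\]
The natural map $V\to W$ is surjective by the Chinese remainder theorem, and its kernel is $G$-invariant. Let $G'$ be the quotient of $G$ by the kernel of $M\to W$. We show that $\dimnuc(C^*(G'))\geq n$, which is enough.

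Let $A\subset W$ be the image of $M$, so that $A$ is normal in $G'$ and $G'/A=G/M$. Let $\Lambda\leq G'$ be the preimage of $\Gamma$. Set
\[
 B_\m=A\cap(V/\m V)\qquad\text{and}\qquad B=\bigoplus_{\m\in\mathcal S_0}B_\m.
\]
Then $B$ is normal in $G'$. Every element of $W$ has a nonzero integer multiple in $A$. Hence $B_\m$ spans $V/\m V$ over $\Q$, and $h(A/B)\geq|\mathcal S_1\smallsetminus\mathcal S_0|\geq n$.

We now define a character $y$ of $B$. For each $j$, choose $b_j\in B_{\m_j}$ and a $k_{\m_j}$-linear map $\theta_j\colon V/\m_jV\to k_{\m_j}$ with $\theta_j(b_j)\neq0$. Choose a continuous additive character $\psi_j$ of the completion of $k_{\m_j}$ at $v_j$ with $\psi_j(\theta_j(b_j))\neq1$. Let $y$ be equal to $\psi_j\circ\theta_j$ on $B_{\m_j}$, and trivial on the other summands of $B$. Consider the neighborhood
\[
 U=\big\{x\in\widehat B \ \big|\ |x(b_j)-1|>\tfrac12|y(b_j)-1|\text{ for }j=1,\ldots,s\big\}
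\]
of $y$. For $\gamma\in\Gamma$ we have $y(\gamma b_j)=\psi_j(\gamma\,\theta_j(b_j))$, and this tends to $1$ as $\ell_{\m_j,v_j}(\gamma)\to-\infty$. So there is $t>0$ such that
\begin{equation}\label{eq:return}
 y\circ\gamma\in U\quad\Longrightarrow\quad \ell_{\m_j,v_j}(\gamma)\geq-t\text{ for all }j.
\end{equation}

Let $\Gamma_1$ be the subgroup of $\Gamma_0$ which acts trivially on $W$. It has finite index in $\Gamma_0$, by Lemma \ref{lem:places}(\ref{lem:places-1}). By \eqref{eq:return} and Lemma \ref{lem:places}(\ref{lem:places-2}), the elements $\gamma$ with $y\circ\gamma\in U$ form finitely many cosets of $\Gamma_1$. This has two consequences. First, $y$ is isolated in $\Lambda y$, and therefore in $G'y$ by Lemma \ref{lem:finite-index}. Second, the preimage $\Lambda_1\leq\Lambda$ of $\Gamma_1$ has finite index in $\Lambda_y$, and therefore in $G'_y$.

It remains to see that $\Lambda_1$ is abelian. Let $x,x'\in\Lambda_1$ and $g\in\Lambda$. Since $\Gamma$ is abelian, $[x,x']\in A$, and conjugation by $g$ multiplies $x$ and $x'$ by elements of $A$. Since $\Lambda_1$ centralizes $A$, this does not change their commutator. Hence $[x,x']$ is a $\Gamma$-fixed vector of $W$. As $\mathcal S_1$ does not contain the augmentation ideal, the only such vector is $0$.

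Proposition \ref{prop:isolated} now gives $\dimnuc(C^*(G'))\geq h(\Lambda_1/B)\geq h(A/B)\geq n$.
\end{proof}

\section{Extensions of nilpotent groups of finite Hirsch length}\label{sec:finite}

Throughout this section, $N$ is a nilpotent normal subgroup of a group $G$, such that $h(N)<\infty$ and $Q=G/N$ is finitely generated and virtually abelian. Neither $N$ nor $G$ is assumed to be finitely generated. Let
\[
 1=Z_0\leq Z_1\leq\cdots\leq Z_c=N
\]
be the upper central series of $N$. We write $\mathcal M_i$ for the set of ideals of $C^*(Z_i)$ which are maximal among the proper $N$-invariant ideals. The group $G$ acts on $\mathcal M_i$ through $Q$.

\begin{Lemma}\label{lem:field}
Let $0\leq i<c$ and $I\in\mathcal M_i$. Set $X=\{J\in\mathcal M_{i+1}\mid J\supset I\}$, with the hull-kernel topology. Then $X$ is compact and metrizable, and $\dim(X)\leq h(N)$. The algebra $C^*(N;I)$ is a $C(X)$-algebra whose fiber at $J$ is $C^*(N;J)$, and this structure is equivariant for the stabilizer of $I$ in $G$.
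\end{Lemma}
\begin{proof}
Set $D=C^*(Z_{i+1};I)$, and identify $X$ with the set of maximal $N$-invariant ideals of $D$. Let $\Theta$ be the dual of $Z_{i+1}/Z_i$. It acts on $D$ by the dual action, with fixed point algebra $C^*(Z_i)/I$. This action commutes with conjugation by $N$, because $Z_{i+1}/Z_i$ is central in $N/Z_i$. If a nonzero ideal of $D$ is invariant under both groups, then by averaging over $\Theta$ it meets $C^*(Z_i)/I$ in a nonzero $N$-invariant ideal. It therefore contains $1$.

Fix $J_0\in X$, and let $X_0\subset X$ be its $\Theta$-orbit. For each $a\in D$, the function $\theta\mapsto\|a+\theta(J_0)\|$ is continuous on $\Theta$. Hence the stabilizer $\Theta_0$ of $J_0$ is closed. We give $X_0$ the topology of $\Theta/\Theta_0$, which is a compact metrizable group of dimension at most $h(Z_{i+1}/Z_i)$. The functions $J\mapsto\|a+J\|$ are then continuous on $X_0$. For a closed set $F\subset X_0$, write $I_F=\bigcap_{J\in F}J$. By the previous paragraph, $I_{X_0}=0$.

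Call a proper $N$-invariant ideal $P$ of $D$ \emph{$N$-prime} if, whenever it contains a product of two $N$-invariant ideals, it contains one of them. We claim that
\begin{equation}\label{eq:prime}
 P\text{ is $N$-prime and }P\supset I_F\quad\Longrightarrow\quad P\in F.
\end{equation}
Suppose that every point of $F$ had a closed neighborhood $F'$ in $F$ with $I_{F'}\not\subset P$. Finitely many of these would cover $F$, and the product of the corresponding ideals would lie in $I_F\subset P$, which is impossible. So there is $J\in F$ such that $I_{F'}\subset P$ for every closed neighborhood $F'$ of $J$ in $F$. For $a\in J$ we have
\[
 \|a+P\|\leq\|a+I_{F'}\|=\sup_{J'\in F'}\|a+J'\|,
\]
and the right hand side tends to $0$ as $F'$ shrinks to $J$. Thus $J\subset P$, and $J=P$ by maximality. This proves \eqref{eq:prime}.

Every element of $X$ is $N$-prime, so \eqref{eq:prime} shows that $X=X_0$. It also shows that every closed set $F$ is the hull of $I_F$. Conversely, hulls are closed, by continuity of the norm functions. Hence the topology on $X$ is the hull-kernel topology.

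Let $\pi$ be an irreducible representation of $C^*(N;I)$ on $\mathcal H$. If $L$ is an $N$-invariant ideal of $D$, then $\overline{\pi(L)\mathcal H}$ is invariant under $N$, so it is $0$ or $\mathcal H$. It follows that the kernel of $\pi|_D$ is $N$-prime, and thus belongs to $X$. This defines a map $\mathrm{Prim}(C^*(N;I))\to X$. It is continuous, because the preimage of a closed set $F$ consists of the primitive ideals containing $I_F$. By the Dauns--Hofmann theorem, $C^*(N;I)$ is a $C(X)$-algebra. The preimage of $J$ consists of the primitive ideals containing $J$, so the fiber at $J$ is $C^*(N;J)$. The space $X$ and the map to it are canonical, which gives equivariance.
\end{proof}

For $0\leq i\leq c$, define
\[
 d_i=\sup\big\{\dimnuc(C^*(H;I))\ \big|\ N\leq H\leq G,\ I\in\mathcal M_i\text{ is $H$-invariant}\big\}.
\]

\begin{Lemma}\label{lem:simple}
The number $d_c$ is finite.
\end{Lemma}
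\begin{proof}
Let $N\leq H\leq G$, and let $I\in\mathcal M_c$ be $H$-invariant. The algebra $D=C^*(N)/I$ is simple, separable, unital and nuclear.

Suppose first that $D$ is a matrix algebra, and set $Q'=H/N$. All automorphisms of $D$ are inner, so $C^*(H;I)\cong D\otimes C^*(Q',\omega)$ for some $\T$-valued cocycle $\omega$. Write $Q'=\mathbb F/R$, with $\mathbb F$ a free group of finite rank, and set $\widetilde Q'=\mathbb F/[\mathbb F,R]$. Sending the generators of $\mathbb F$ to the corresponding canonical unitaries maps $R$ to scalars. Hence $C^*(Q',\omega)$ is a quotient of $C^*(\widetilde Q')$. Since $Q'$ is finitely presented, the central subgroup $R/[\mathbb F,R]$ is finitely generated, and $\widetilde Q'$ is virtually polycyclic. Theorem \ref{thm:EW} gives a bound which is independent of $\omega$. Only finitely many groups $Q'$ occur up to isomorphism (Remark \ref{rmk:uniform}), so there is a single bound for this case.

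Suppose now that $D$ is infinite dimensional. The group $N$ is an increasing union of finitely generated nilpotent groups of Hirsch length at most $h(N)$. By Theorem \ref{thm:EW}, the algebra $C^*(N)$ has finite nuclear dimension, and so does $D$. Therefore $D$ is $\JS$-stable, by \cite{Winter}. Averaging a state over the amenable group $N$ gives a trace on $D$, so $D$ is stably finite. We apply Theorem \ref{thm:Z}(\ref{thm:Z-2}) to the action of $H$ on $D$ by conjugation. It follows that the untwisted crossed product $D\rtimes H$ is $\JS$-stable. By Theorem \ref{thm:Z}(\ref{thm:Z-1}), it has nuclear dimension at most $1$. Since $C^*(H;I)$ is a quotient of $D\rtimes H$, we get $\dimnuc(C^*(H;I))\leq1$.
\end{proof}

\begin{Prop}\label{prop:finite}
The algebra $C^*(G)$ has finite nuclear dimension.
\end{Prop}
\begin{proof}
We have $\mathcal M_0=\{0\}$, so it is enough to show that $d_0<\infty$. By Lemma \ref{lem:simple}, we only need to check that $d_{i+1}<\infty$ implies $d_i<\infty$.

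Let $N\leq H\leq G$, and let $I\in\mathcal M_i$ be $H$-invariant. Then
\[
 C^*(H;I)\cong C^*(N;I)\rtimes(H/N).
\]
By Lemma \ref{lem:field}, this is a twisted crossed product of a $C(X)$-algebra, with $\dim(X)\leq h(N)$. If $J\in X$ and $H'/N$ is a subgroup of the stabilizer of $J$, then the crossed product of the fiber at $J$ by $H'/N$ is $C^*(H';J)$. Its nuclear dimension is at most $d_{i+1}$. Theorem \ref{thm:HW} and Remark \ref{rmk:uniform} now bound $\dimnuc(C^*(H;I))$ in terms of $Q$, $h(N)$ and $d_{i+1}$ alone.
\end{proof}

\section{The main result}\label{sec:main}

\begin{Thm}\label{thm:main}
Let $G$ be a finitely generated group with a nilpotent normal subgroup $N$ such that $G/N$ is virtually abelian. The following are equivalent.
\begin{enumerate}
\item\label{main-1} $C^*(G)$ has finite nuclear dimension.
\item\label{main-2} $G$ has finite Hirsch length.
\item\label{main-3} $G$ has finite asymptotic dimension.
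\end{enumerate}
\end{Thm}
\begin{proof}
If $h(G)<\infty$, then (\ref{main-1}) holds by Proposition \ref{prop:finite}. Also (\ref{main-3}) holds, since the asymptotic dimension of a solvable group is at most its Hirsch length (\cite[Theorem 3.4]{DS}), and it is unchanged by finite extensions.

Suppose that $h(G)=\infty$. Then $h(N)=\infty$. Each lower central factor of $N$ is a quotient of a tensor power of $M=N/[N,N]$, so $h(M)=\infty$ as well. Proposition \ref{prop:infinite} applies to $G/[N,N]$. Since the $C^*$-algebra of this group is a quotient of $C^*(G)$, condition (\ref{main-1}) fails. Moreover, $N$ contains finitely generated nilpotent subgroups of arbitrarily large Hirsch length. The asymptotic dimension of such a group equals its Hirsch length (\cite{DS}), so (\ref{main-3}) fails too.
\end{proof}

\begin{Cor}\label{cor:linear}
Let $k$ be a field, and let $G\leq\GL_n(k)$ be finitely generated. The following are equivalent.
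\begin{enumerate}
\item $C^*(G)$ has finite nuclear dimension.
\item $G$ is virtually solvable and has finite Hirsch length.
\item $G$ is amenable and has finite asymptotic dimension.
\end{enumerate}
\end{Cor}
\begin{proof}
Each condition implies that $G$ is amenable. For the first, this is because $C^*(G)$, and hence $C^*_r(G)$, is nuclear. By the Tits alternative (\cite{Tits}), an amenable finitely generated linear group is virtually solvable. By the Lie--Kolchin--Mal'cev theorem (see \cite[Section 3.1]{LR}), it then has a normal subgroup $G_0$ of finite index which is triangularizable over the algebraic closure of $k$. The subgroup $N=[G_0,G_0]$ is nilpotent and normal in $G$, and $G/N$ is virtually abelian. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{Rmk}
It follows that, among finitely generated linear groups, finiteness of $\dimnuc(C^*(G))$ is a quasi-isometry invariant. It also passes to all subgroups of such a group, since Proposition \ref{prop:finite} does not require finite generation. Finally, the lower bound gives a restriction on arbitrary finitely generated groups. If $\dimnuc(C^*(G))<\infty$, then every linear quotient and every virtually metabelian quotient of $G$ has finite Hirsch length.
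\end{Rmk}

\appendix
\section{Hyperbolic toral automorphisms}

The proof of Proposition \ref{prop:infinite} depends on having many irreducible modules. For actions of $\Z$, one module can already force a large nuclear dimension. We show this with a variant of the construction of invariant sets due to Hancock (\cite{Hancock}) and Przytycki (\cite{Przytycki}).

Let $T\in\GL_n(\Z)$ have no eigenvalue of modulus $1$, and let it act on $\T^n=\R^n/\Z^n$. Write $\R^n=E^u\oplus E^s$ for the splitting into unstable and stable subspaces, both of which are nonzero. Choose norms on them, and $\lambda<1$, so that $T^{-1}|_{E^u}$ and $T|_{E^s}$ have norm at most $\lambda$. We use the maximum of these norms on $\R^n$, and the induced metric on $\T^n$. Fix a non-periodic point $x_0\in\T^n$.

\begin{Lemma}\label{lem:separator}
For all sufficiently small $r>0$, there is a compact set $K^u\subset E^u$, contained in the closed ball of radius $r$ about $0$, such that $E^u\smallsetminus K^u$ is disconnected and
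\[
 \dist(T^k(x_0+v),x_0)\geq3r\qquad\text{for all }v\in K^u\text{ and }k\geq1.
\]
\end{Lemma}
\begin{proof}
Choose $L$ with $\lambda^L\leq1/100$. Let $r$ be so small that all nonzero vectors in $\Z^n$ have norm greater than $20r$, and that the open ball $U$ of radius $20r$ about $x_0$ satisfies $T^jU\cap U=\emptyset$ for $1\leq j\leq L$. For $v,w\in E^u$, set $\rho_k(v,w)=\|T^k(v-w)\|$, so that $\rho_k\leq\lambda\rho_{k+1}$. For $k\geq1$, set
\[
 O_k=\{v\in E^u\mid \dist(T^k(x_0+v),x_0)<3r\}.
\]
The choice of $r$ has the following consequences.
\begin{enumerate}
\item[(a)] The set $O_k$ is a union of open convex sets, which we call holes. Each has $\rho_k$-diameter at most $6r$, and distinct holes are at $\rho_k$-distance at least $14r$.
\item[(b)] For $1\leq j\leq L$, the $\rho_k$-distance between $O_k$ and $O_{k+j}$ is at least $17r$.
\item[(c)] The sets $O_1,\ldots,O_L$ do not meet the closed ball of radius $r$ about $0$.
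\end{enumerate}

Fix $m$, and set $W_k=O_k\cup\cdots\cup O_m$, which is empty for $k>m$. We claim that every component of $W_k$ has $\rho_k$-diameter at most $7r$. We argue by downward induction on $k$. Let $C$ be a component of $W_{k+1}$ which meets $O_k$. Its $\rho_k$-diameter is at most $7r$, so by (b) it misses $O_{k+1},\ldots,O_{k+L}$. It is therefore a connected subset of $W_{k+L+1}$, and its $\rho_k$-diameter is at most $7r\lambda^{L+1}<r/2$. By (a), it meets only one hole of $O_k$. Thus a component of $W_k$ is either a component of $W_{k+1}$, or a single hole together with sets of $\rho_k$-diameter less than $r/2$ which meet it. This proves the claim.

Define
\[
 K^u=\{v\in E^u\mid r/2\leq\|v\|\leq r\}\smallsetminus\bigcup_{k\geq1}O_k.
\]
This set is compact and satisfies the required inequality. Suppose that some path in $E^u\smallsetminus K^u$ joined $0$ to a point of norm greater than $r$. It would have a subpath crossing the annulus $r/2\leq\|v\|\leq r$ while staying inside it. By (c) and compactness, this subpath would lie in $O_{L+1}\cup\cdots\cup O_m$ for some $m$. By the claim, its diameter would be at most $7r\lambda^{L+1}<r/2$, which is a contradiction. Hence the open set $E^u\smallsetminus K^u$ is disconnected.
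\end{proof}

\begin{Thm}\label{thm:toral}
If $T\in\GL_n(\Z)$ has no eigenvalue of modulus $1$, then
\[
 \dimnuc(C^*(\Z^n\rtimes_T\Z))\geq n-2.
\]
\end{Thm}
\begin{proof}
The algebra is the crossed product of $C(\T^n)$ by the dual automorphism. That automorphism is again hyperbolic, and we rename it $T$. Apply Lemma \ref{lem:separator} to $T$ and to $T^{-1}$, with the same small $r$, to obtain $K^u\subset E^u$ and $K^s\subset E^s$. The set
\[
 K=x_0+K^u+K^s\subset\T^n
\]
is homeomorphic to $K^u\times K^s$ and lies within distance $r$ of $x_0$. For $k\geq1$, the map $T^k$ contracts $K^s$, so every point of $T^kK$ is at distance at least $2r$ from $x_0$. The same holds for $k\leq-1$, by symmetry. Lemma \ref{lem:corner}, with $S$ trivial, shows that the nuclear dimension of the crossed product is at least $\dim(K)$.

By Alexander duality, $K^u$ has nonzero rational \v{C}ech cohomology in degree $\dim(E^u)-1$, and $K^s$ has nonzero rational \v{C}ech cohomology in degree $\dim(E^s)-1$. The K\"unneth formula gives $\check H^{n-2}(K;\Q)\neq0$. Therefore $\dim(K)\geq n-2$.
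\end{proof}

\begin{thebibliography}{EGM19}

\bibitem[B\'ar82]{Barany} I.~B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem[Bau72]{Baumslag} G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

\bibitem[BG06]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BK14]{BK} M.~R. Bridson and D.~H. Kochloukova, \emph{The virtual first Betti number of soluble groups}, arXiv:1409.6029.

\bibitem[DS06]{DS} A.~Dranishnikov and J.~Smith, \emph{Asymptotic dimension of discrete groups}, Fund. Math. \textbf{189} (2006), 27--34.

\bibitem[EGM17]{EGM} C.~Eckhardt, E.~Gillaspy and P.~McKenney, \emph{Finite decomposition rank for virtually nilpotent groups}, arXiv:1706.04142.

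\bibitem[EM14]{EM} C.~Eckhardt and P.~McKenney, \emph{Finitely generated nilpotent group $C^*$-algebras have finite nuclear dimension}, arXiv:1409.4056.

\bibitem[EW24]{EW} C.~Eckhardt and J.~Wu, \emph{Nuclear dimension and virtually polycyclic groups}, arXiv:2408.07223.

\bibitem[Han78]{Hancock} S.~G. Hancock, \emph{Construction of invariant sets for Anosov diffeomorphisms}, J. London Math. Soc. (2) \textbf{18} (1978), 339--348.

\bibitem[HW17]{HW1} I.~Hirshberg and J.~Wu, \emph{The nuclear dimension of $C^*$-algebras associated to homeomorphisms}, with an appendix by G.~Szab\'o, Adv. Math. \textbf{304} (2017), 56--89.

\bibitem[HW23]{HW2} I.~Hirshberg and J.~Wu, \emph{Long thin covers and nuclear dimension}, arXiv:2308.12504.

\bibitem[LR04]{LR} J.~C. Lennox and D.~J.~S. Robinson, \emph{The theory of infinite soluble groups}, Oxford University Press, 2004.

\bibitem[Mau10]{Maucourant} F.~Maucourant, \emph{A nonhomogeneous orbit closure of a diagonal subgroup}, Ann. of Math. (2) \textbf{171} (2010), 557--570.

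\bibitem[MR76]{MR} C.~C. Moore and J.~Rosenberg, \emph{Groups with $T_1$ primitive ideal spaces}, J. Funct. Anal. \textbf{22} (1976), 204--224.

\bibitem[OA26a]{OA1} OpenAI, \emph{Nuclear dimension and Jiang--Su stability without elementary subquotients}, preprint, 2026, \url{github.com/openai/math}.

\bibitem[OA26b]{OA2} OpenAI, \emph{Equivariant Jiang--Su stability for amenable actions in the unital stably finite case}, preprint, 2026, \url{github.com/openai/math}.

\bibitem[PR89]{PR} J.~A. Packer and I.~Raeburn, \emph{Twisted crossed products of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 293--311.

\bibitem[Prz80]{Przytycki} F.~Przytycki, \emph{Construction of invariant sets for Anosov diffeomorphisms and hyperbolic attractors}, Studia Math. \textbf{68} (1980), 199--213.

\bibitem[STW25]{STW} C.~Schafhauser, A.~Tikuisis and S.~White, \emph{Nuclear $C^*$-algebras: 99 problems}, arXiv:2506.10902.

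\bibitem[Tit72]{Tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Win12]{Winter} W.~Winter, \emph{Nuclear dimension and $\mathcal Z$-stability of pure $C^*$-algebras}, Invent. Math. \textbf{187} (2012), 259--342.

\bibitem[WZ10]{WZ} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of $C^*$-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}
\end{document}
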